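\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{spectrum}{Spectrum Theorem}
\newtheorem*{hardness}{Hardness Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Pfaffian Numbers]{The Values and the Complexity\\ of the Pfaffian Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em Pfaffian number} of a graph is the least number of Pfaffians needed to
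count its perfect matchings by Kasteleyn's method. Norine proved that it is never
$2$, $3$, or $5$, and conjectured that it is always a power of four. Graphs with
Pfaffian numbers $6$ and $13$ have since been found, but the set of possible values
has remained unknown. This paper determines that set: every positive integer other
than $2$, $3$, and $5$ is the Pfaffian number of a brick. We also prove that
recognizing $k$-Pfaffian graphs is NP-hard for every fixed $k\ge4$, and that the
Pfaffian number is NP-hard to approximate within any constant factor. Both results
hold for bricks. Our bricks can be described in the language of Kita's proof of the Tight Cut Lemma, which
studies a brick through the {\em towers} that remain when the ends of an edge are
deleted. We construct bricks in which the towers meet in a prescribed way, and
thereby turn the choice of orientations into a coloring problem.
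\end{abstract}

\maketitle

\section{Introduction}

Kasteleyn~\cite{Kas} counted the perfect matchings of a planar graph by orienting
it so that all of them have the same sign in a Pfaffian. More generally, a graph
$G$ is {\em $k$-Pfaffian} if it has orientations $D_1,\ldots,D_k$ for which some
real numbers $\alpha_1,\ldots,\alpha_k$ satisfy
\begin{equation}\label{eq:def}
\sum_{i=1}^k \alpha_i\sgn_{D_i}(M)=1
\quad\text{for every perfect matching $M$ of $G$.}
\end{equation}
The generating function of the perfect matchings is then a linear combination of
$k$ Pfaffians. The least such $k$ is the {\em Pfaffian number} $\pf(G)$, and $G$ is
{\em Pfaffian} if $\pf(G)=1$. We settle two questions about this parameter: which
values it takes, and whether it can be computed efficiently. A {\em brick} is a
$3$-connected graph that has a perfect matching after the deletion of any two
vertices.

\begin{spectrum}
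A positive integer $k$ is the Pfaffian number of some graph if and only if
$k\notin\{2,3,5\}$. Each such $k$ is the Pfaffian number of a brick.
\end{spectrum}

\begin{hardness}
For each fixed $k\ge4$, it is NP-hard to decide whether a given brick is
$k$-Pfaffian. Moreover, unless $\mathrm{P}=\mathrm{NP}$, no polynomial time
algorithm approximates the Pfaffian number of a brick within a constant factor.
\end{hardness}

Galluccio and Loebl~\cite{GL} and Tesler~\cite{Tes} proved that graphs of
orientable genus $g$ are $4^g$-Pfaffian. Norine~\cite{Nor} excluded the values $2$,
$3$, and $5$, so the ``only if'' part of the Spectrum Theorem is his. He
conjectured that every Pfaffian number is a power of four. Miranda and
Lucchesi~\cite{ML} refuted this with a graph of Pfaffian number $6$, and such
graphs were studied further by Costa Mo\c{c}o, Miranda, and Nunes da
Silva~\cite{CMS}. Recently, Junchaya, Lucchesi, and Miranda~\cite{JLM} showed that
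the parameter is unbounded. Pant and Singh gave exponential lower
bounds~\cite{PSexp} and then found an odd value, namely $13$~\cite{PSodd}. To our
knowledge, it was not known whether $7$ occurs, or even whether every large even
number does.

Algorithmic work has concentrated on the case $k=1$, which by Norine's theorem is
the same as the cases $k=2$ and $k=3$. Robertson, Seymour, and Thomas~\cite{RST}
and McCuaig~\cite{McC} recognize bipartite Pfaffian graphs in polynomial time, and
Pant and Singh~\cite{PScorp} recognize all Pfaffian graphs in randomized polynomial
time. Hence the bound $k\ge4$ in the Hardness Theorem is best possible unless
$\mathrm{NP}=\mathrm{RP}$. We know of no earlier hardness result for the Pfaffian
number.

Our bricks can be described in the language of Kita's proof of the Tight Cut Lemma~\cite{Kita15}. Kita
deletes the ends of an edge $st$ from a brick and covers the remaining graph by
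{\em towers}, which are defined from the canonical decomposition of~\cite{Kita12}.
Two towers can be adjacent either through an edge or through an overlap. In both
cases there is an alternating path, called an {\em arc}, between their bases, and
suitable arcs close up through $st$ into alternating circuits of the brick.

In these terms, we prescribe the towers and their
adjacencies, and obtain a brick in which every perfect matching avoiding $st$ comes
from a single arc. Any $k$ orientations then attach a vector of $k$ signs to each
tower. Adjacency through an edge forces two such vectors to differ. This gives an
exact formula for the Pfaffian number in terms of a chromatic number, from which the
even values and the Hardness Theorem follow. Adjacency through an overlap imposes a
finer condition, which we arrange to cost exactly one more orientation. This gives
the odd values.

Two other ingredients have precedents. Bricks in which each perfect matching uses
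at most one edge of a dense subgraph appear in Norine's examples of dense Pfaffian
bricks; see~\cite{Tho}. Our upper bound for even values resembles the composition
theorem of Miranda and Lucchesi~\cite{ML}, which produces $2r$ orientations from
$r$ Pfaffian spanning subgraphs.

Section~\ref{sec:pre} collects definitions and the results that we quote.
Section~\ref{sec:towers} constructs the bricks and translates \eqref{eq:def} into a
labeling problem. Section~\ref{sec:labels} analyzes that problem, and
Section~\ref{sec:proof} proves the two theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Definitions}

\subsubsection{Graphs}
All graphs are finite and simple. We write $\chi(H)$ for the chromatic number of
$H$, and $[k]$ for $\{1,\ldots,k\}$. A graph is {\em factor-critical} if the
deletion of any one vertex leaves a graph with a perfect matching.

\subsubsection{Sign Vectors}
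Let $\Sigma_k:=\{1,-1\}^k$, regarded as a group under coordinatewise
multiplication. The $i$-th coordinate of $x\in\Sigma_k$ is $x(i)$. The {\em parity}
of $x$ is $\prod_i x(i)$; it divides $\Sigma_k$ into two {\em parity classes} of
size $2^{k-1}$. For $\alpha\in\mathbb{R}^k$, we put
$\ip{\alpha}{x}:=\sum_i\alpha_ix(i)$.

\subsubsection{Orientations}
Let $D$ be an orientation of a graph whose vertices are linearly ordered. If a
perfect matching $M$ consists of the edges $x_1y_1,\ldots,x_ly_l$, each directed
from $x_j$ to $y_j$, then $\sgn_D(M)$ is the sign of the permutation
$(x_1,y_1,\ldots,x_l,y_l)$.

Let $\bD=(D_1,\ldots,D_k)$ be a tuple of orientations. We put
\[
\sigma(M):=(\sgn_{D_1}(M),\ldots,\sgn_{D_k}(M))\in\Sigma_k,
\]
so that \eqref{eq:def} reads $\ip{\alpha}{\sigma(M)}=1$. If this holds for every
perfect matching $M$, we call $\bD$ {\em Pfaffian with coefficients $\alpha$}.
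Zero coefficients are permitted, so $G$ is $k$-Pfaffian exactly when $\pf(G)\le k$.

For an edge $xy$, let $\bD(x,y)\in\Sigma_k$ have $i$-th coordinate $1$ if $D_i$
directs the edge from $x$ to $y$, and $-1$ otherwise. Thus $\bD(y,x)=-\bD(x,y)$,
and choosing $\bD$ amounts to choosing one sign vector for each edge. For a path or
circuit $W$ traced as $v_0v_1\cdots v_l$, we put
$\bD(W):=\prod_{j=1}^l\bD(v_{j-1},v_j)$.

\subsection{Fundamental Properties}
We need two standard facts.

\begin{lemma}\label{lem:circuit}
If the symmetric difference of two perfect matchings $M$ and $M'$ is a single
circuit $C$, then $\sigma(M)\sigma(M')=-\bD(C)$.
\end{lemma}

\begin{proof}
It suffices to consider one orientation. If it directs every edge of $C$ forward,
then the two permutations differ by a cyclic shift of an even number of vertices,
and both sides equal $-1$. Reversing an edge of $C$ negates both sides.
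\end{proof}

\begin{lemma}\label{lem:rational}
If $G$ has a perfect matching and $k=\pf(G)$, then $G$ has a Pfaffian $k$-tuple of
orientations whose coefficients are nonzero rational numbers.
\end{lemma}

\begin{proof}
For fixed orientations, \eqref{eq:def} is a linear system over $\mathbb{Q}$ in the
unknown $\alpha$. It has a rational solution whenever it has a real one. An
orientation with coefficient zero could be omitted, contrary to the minimality
of $k$.
\end{proof}

\subsection{Canonical Decomposition and Towers}
We recall some terminology of Kita~\cite{Kita12,Kita15}. Let $G$ be a graph with a
perfect matching $M$. The edges that lie in perfect matchings form a spanning
subgraph, and the vertex sets of its components induce the {\em factor-components}
of $G$. For factor-components $F$ and $F'$, write $F\triangleleft F'$ if some union
of factor-components including both induces a subgraph that becomes factor-critical
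when $F$ is contracted. This relation is a partial order~\cite{Kita12}.

The {\em tower} over $F$ is the subgraph induced by all $F'$ with
$F\triangleleft F'$. An {\em $M$-arc} between distinct $F$ and $F'$ is an
$M$-alternating path from $F$ to $F'$ whose first and last edges are outside $M$
and whose inner vertices avoid $F$ and $F'$. In our graphs these objects can be
identified directly, so we shall not need the general theory.

\subsection{Known Results}
The following three theorems are used only in Section~\ref{sec:proof}.

\begin{theorem}[Norine~\cite{Nor}]\label{thm:norine}
Every $3$-Pfaffian graph is Pfaffian, and every $5$-Pfaffian graph is $4$-Pfaffian.
\end{theorem}

\begin{theorem}[see Garey and Johnson~\cite{GJ}]\label{thm:color}
For each fixed $c\ge3$, deciding whether a graph is $c$-colorable is NP-complete.
\end{theorem}

\begin{theorem}[Zuckerman~\cite{Zuc}]\label{thm:zuc}
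For each $\varepsilon>0$, it is NP-hard to approximate the chromatic number of an
$n$-vertex graph within a factor of $n^{1-\varepsilon}$.
\end{theorem}

\section{Bricks with Prescribed Towers}\label{sec:towers}

This section introduces our bricks and lists their perfect matchings. Its goal is
Lemma~\ref{lem:label}, which replaces orientations by labels on the towers.

\begin{definition}
A {\em plan} is a pair $(H,\cF)$, where $H$ is a connected graph of minimum degree
at least two and $\cF$ is a set of subsets of $V(H)$, each of size at least three.
The graph $B(H,\cF)$ is obtained from $H$ by adding
\begin{enumerate}
\item two adjacent vertices $s$ and $t$;
\item for each $u\in V(H)$, a vertex $a_u$ adjacent to $u$, $s$, and $t$; and
\item for each $U\in\cF$, two adjacent vertices $p_U$ and $q_U$, both adjacent to
every vertex of $U$.
\end{enumerate}
We write $B(H)$ for $B(H,\emptyset)$. Let $M_0$ be the perfect matching that
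consists of $st$, all the edges $a_uu$, and all the edges $p_Uq_U$.
\end{definition}

Throughout this section, $(H,\cF)$ is a plan and $B:=B(H,\cF)$.

\begin{lemma}\label{lem:brick}
The graph $B$ is a brick.
\end{lemma}

\begin{proof}
We first treat $B(H)$. Deleting $s$ and $t$ leaves a connected graph, because $H$
is connected. Suppose that some other pair of vertices is deleted. Then the
surviving vertices among $s$, $t$, and the $a_u$ lie in one component. Each
$u\in V(H)$ has distinct neighbors $w$ and $w'$ in $H$. If $u$ survives, then so
does one of the paths $ua_u$, $uwa_w$, and $uw'a_{w'}$. Hence $B(H)$ is
$3$-connected.

The table lists all pairs of vertices of $B(H)$, up to exchanging $s$ and $t$. Here
$u$ and $v$ are distinct vertices of $H$, and $N_H$ denotes the neighborhood in
$H$. In each row, the given edges together with suitable edges of $M_0$ cover
exactly the vertices outside the pair.
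\[
\begin{array}{l|l}
\text{deleted pair}&\text{edges outside }M_0\\ \hline
\{s,t\}\text{ or }\{a_u,u\}&\text{none}\\
\{s,u\}&ta_u\\
\{s,a_u\}&uw,\ ta_w\quad(w\in N_H(u))\\
\{u,v\}&sa_u,\ ta_v\\
\{a_u,v\}&sa_v,\ uw,\ ta_w\quad(w\in N_H(u)\setminus\{v\})\\
\{a_u,a_v\},\ uv\in E(H)&uv\\
\{a_u,a_v\},\ uv\notin E(H)&uw,\ vw',\ sa_w,\ ta_{w'}
\end{array}
\]
In the last row, $w\in N_H(u)$ and $w'\in N_H(v)$ are chosen to be distinct. All
these choices are possible by the degree condition. Thus $B(H)$ is a brick.

Each $p_U$ and each $q_U$ has at least three neighbors in $B(H)$, so $B$ is
$3$-connected. Delete two vertices from $B$. If they are $p_U$ and $q_U$, then the
rest of $M_0$ is a perfect matching. Otherwise, whenever one of $p_U$ and $q_U$ is
deleted, match the other to a vertex of $U$ that is neither deleted nor already
used. Exactly two vertices of $B(H)$ are now deleted or used. A perfect matching of
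the rest of $B(H)$ and the intact edges $p_Uq_U$ complete the matching.
\end{proof}

\begin{definition}
Let $u,v\in V(H)$ be distinct. An {\em arc from $u$ to $v$} is either the path
$uv$, where $uv\in E(H)$, or one of the paths $up_Uq_Uv$ and $uq_Up_Uv$, where
$u,v\in U\in\cF$. The reverse of an arc $P$ is denoted by $P^{-1}$.
\end{definition}

The following lemma explains this name. It shows that the towers over the minimal
factor-components of $B-s-t$ correspond to the vertices of $H$. The edges of $H$
join these towers, and the members of $\cF$ specify their overlaps.

\begin{lemma}\label{lem:towers}
Let $G:=B-s-t$ and $M:=M_0\setminus\{st\}$.
\begin{enumerate}
\item The factor-components of $G$ are the edges $F_u:=a_uu$ and $R_U:=p_Uq_U$.
\item The only relations between distinct factor-components are
$F_u\triangleleft R_U$ for $u\in U\in\cF$.
\item The $M$-arcs between $F_u$ and $F_v$ are the arcs from $u$ to $v$.
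\end{enumerate}
\end{lemma}

\begin{proof}
Each $a_u$ has degree one in $G$. Hence $M$ is the only perfect matching of $G$,
which gives (i).

Let $X$ be a union of factor-components that witnesses $F\triangleleft F'$, where
$F\ne F'$. A factor-critical graph is connected and has no vertex with exactly one
neighbor. So every factor-component in $X$ other than $F$ has the form $R_U$, and
connectivity forces $F=F_u$ with $u\in U$. Conversely, if $u\in U$, then
$F_u$ and $R_U$ together become a triangle when $F_u$ is contracted. This
gives (ii).

An inner vertex $w\in V(H)$ of an $M$-arc would force $a_w$ to be an inner vertex
as well, which is impossible. Hence the inner vertices, if any, are the two
vertices of one $R_U$. This gives (iii).
\end{proof}

For an arc $P$ from $u$ to $v$, let $C_P$ be the circuit that traces $sa_uu$, then
$P$, and then $va_vts$. It is $M_0$-alternating, so
$M_P:=M_0\mathbin{\triangle}E(C_P)$ is a perfect matching of $B$.

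\begin{lemma}\label{lem:matchings}
Every perfect matching of $B$ other than $M_0$ equals $M_P$ for some arc $P$.
\end{lemma}

\begin{proof}
Let $M\neq M_0$ be a perfect matching. By Lemma~\ref{lem:towers}~(i), we have
$st\notin M$. Thus $sa_u,ta_v\in M$ for distinct $u,v\in V(H)$, and $a_ww\in M$ for
every other $w\in V(H)$. If $uv\notin M$, then $u$ is matched to $p_U$ or $q_U$ for
some $U$, and the other of these two vertices can only be matched to $v$. In either
case, each remaining $p_{U'}$ is matched to $q_{U'}$.
\end{proof}

\begin{definition}\label{def:join}
Let $\alpha\in\mathbb{R}^k$. A vector $h\in\Sigma_k$ {\em $\alpha$-joins} two
vectors $d,d'\in\Sigma_k$ if
\[
\ip{\alpha}{h}=1\quad\text{and}\quad\ip{\alpha}{hdd'}=-1.
\]
Let $\Gamma_\alpha$ be the graph on $\Sigma_k$ in which $d$ and $d'$ are adjacent
if some vector $\alpha$-joins them. This graph has no loops.

A family $(d_u)_{u\in U}$ in $\Sigma_k$ is {\em $\alpha$-coherent} if there are
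$f_u,g_u\in\Sigma_k$, for $u\in U$, such that $f_ug_v$ $\alpha$-joins $d_u$ and
$d_v$ for every ordered pair of distinct $u,v\in U$. We apply the same term to a
subset of $\Sigma_k$, regarded as a family indexed by itself.

An {\em $\alpha$-labeling} of $(H,\cF)$ is a graph homomorphism $u\mapsto d_u$ from
$H$ to $\Gamma_\alpha$ such that $(d_u)_{u\in U}$ is $\alpha$-coherent for each
$U\in\cF$.
\end{definition}

\begin{lemma}\label{lem:label}
Let $\alpha\in\mathbb{R}^k$. Then $B$ has a Pfaffian $k$-tuple of orientations with
coefficients $\alpha$ if and only if $(H,\cF)$ has an $\alpha$-labeling.
\end{lemma}

\begin{proof}
Let $\bD$ be any $k$-tuple of orientations of $B$. Put $c:=\sigma(M_0)\bD(s,t)$
and, for $u\in V(H)$,
\[
x_u:=\bD(s,a_u)\bD(a_u,u),\qquad y_u:=\bD(t,a_u)\bD(a_u,u),\qquad d_u:=x_uy_u.
\]
For an arc $P$ from $u$ to $v$, Lemma~\ref{lem:circuit} applied to $C_P$ gives
\begin{equation}\label{eq:arc}
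\sigma(M_P)=c\,x_uy_v\,\bD(P).
\end{equation}
Since $P$ has an odd number of edges, $\bD(P^{-1})=-\bD(P)$. Therefore
\begin{equation}\label{eq:reverse}
\sigma(M_{P^{-1}})=-\sigma(M_P)\,d_ud_v .
\end{equation}
So the equation $\ip{\alpha}{\sigma(M)}=1$ holds for both $M_P$ and $M_{P^{-1}}$
exactly when $\sigma(M_P)$ $\alpha$-joins $d_u$ and $d_v$.

Fix $U\in\cF$. For $P=up_Uq_Uv$, formula \eqref{eq:arc} becomes
$\sigma(M_P)=f_ug_v$, where
\begin{equation}\label{eq:fg}
f_u:=c\,x_u\bD(u,p_U)\bD(p_U,q_U),\qquad g_v:=y_v\bD(q_U,v).
\end{equation}
It follows that if $\bD$ is Pfaffian with coefficients $\alpha$, then
$u\mapsto d_u$ is an $\alpha$-labeling.

Conversely, suppose that an $\alpha$-labeling is given. As $H$ has an edge, some
$h_0\in\Sigma_k$ satisfies $\ip{\alpha}{h_0}=1$. We choose the sign vectors of the
edges in the following order.
\begin{enumerate}
\item Choose those of the edges $a_uu$, $p_Uq_U$, and $sa_u$ arbitrarily.
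\item Choose $\bD(s,t)$ so that $\sigma(M_0)=h_0$.
\item Choose each $\bD(t,a_u)$ so that $x_uy_u$ is the given label of $u$.
\item For each edge of $H$, fix an order $u,v$ of its ends. Using \eqref{eq:arc},
choose $\bD(u,v)$ so that $\sigma(M_{uv})$ $\alpha$-joins the labels of $u$ and $v$.
\item For each $U\in\cF$ and $u\in U$, choose $\bD(u,p_U)$ and $\bD(q_U,u)$ so that
the vectors in \eqref{eq:fg} witness the coherence of the labels on $U$.
\end{enumerate}
Each edge is treated exactly once. Every arc is one of the arcs $uv$ in (iv), an
arc $up_Uq_Uv$, or the reverse of one of these. By \eqref{eq:reverse} and
Lemma~\ref{lem:matchings}, the tuple $\bD$ is Pfaffian with coefficients $\alpha$.
\end{proof}

\section{Structure of Labelings}\label{sec:labels}

We now study the graphs $\Gamma_\alpha$ and their coherent sets.
Lemmas~\ref{lem:clique} and~\ref{lem:chromatic} will give the even Pfaffian
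numbers. Lemmas~\ref{lem:rigid} and~\ref{lem:bad} are needed in addition for the
odd ones.

Let $J$ be the set of coordinates in which $d$ and $d'$ differ. Adding and
subtracting the two equations of Definition~\ref{def:join} shows that $h$
$\alpha$-joins $d$ and $d'$ if and only if
\begin{equation}\label{eq:split}
\sum_{i\in J}\alpha_ih(i)=1\quad\text{and}\quad\sum_{i\notin J}\alpha_ih(i)=0.
\end{equation}
For an even positive integer $m$, let
$\beta_m:=(\tfrac12,\ldots,\tfrac12)\in\mathbb{R}^m$.

\begin{lemma}\label{lem:clique}
Each parity class of $\Sigma_m$ is a clique of $\Gamma_{\beta_m}$.
\end{lemma}

\begin{proof}
For distinct vectors of the same parity, $J$ is nonempty, and both $J$ and
$[m]\setminus J$ have even size. Take $h$ whose coordinates sum to $2$ on $J$ and
to $0$ on $[m]\setminus J$. Then \eqref{eq:split} holds.
\end{proof}

No other choice of coefficients gives a larger chromatic number, even with one
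additional coordinate:

\begin{lemma}\label{lem:chromatic}
Let $\alpha\in\mathbb{Q}^k$ have no zero entry. Then at least one of the following
holds:
\begin{enumerate}
\item $\chi(\Gamma_\alpha)\le\max\{2,2^{k-2}\}$;
\item $k$ is even and adjacent vertices of $\Gamma_\alpha$ have the same parity, so
that $\chi(\Gamma_\alpha)\le2^{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a scalar multiple of $\alpha$ whose entries are integers with greatest
common divisor one. The set $O:=\{i:z_i\text{ is odd}\}$ is nonempty. For
$d\in\Sigma_k$, put $\pi(d):=\prod_{i\in O}d(i)$.

Suppose that $d$ and $d'$ are adjacent and differ exactly on $J$. The second
equation of \eqref{eq:split} gives $\sum_{i\notin J}z_ih(i)=0$. Reducing modulo
two, we see that $|O\setminus J|$ is even. Hence
\begin{equation}\label{eq:pi}
\pi(d)\pi(d')=(-1)^{|O\cap J|}=(-1)^{|O|}.
\end{equation}
If $|O|$ is odd, then $\pi$ is a proper $2$-coloring, and (i) holds. If $|O|$ is
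even and $O=[k]$, then (ii) holds.

Finally, let $|O|$ be even and let $j\in[k]\setminus O$. By \eqref{eq:pi}, no edge
joins the two fibers of $\pi$. Negating all coordinates except the $j$-th is an
involution without fixed points on each fiber. It never sends a vertex to a
neighbor, since \eqref{eq:split} would then give $\alpha_j=0$. Thus each fiber is
partitioned into $2^{k-2}$ independent pairs. Using the same colors on both fibers,
we obtain (i).
\end{proof}

A clique of the largest possible size determines the coefficients up to sign.

\begin{lemma}\label{lem:rigid}
Let $m\ge4$ be even, let $k\le m$, and let $\alpha\in\mathbb{Q}^k$ have no zero
entry. If $\Gamma_\alpha$ has a clique $K$ of size $2^{m-1}$, then $k=m$, the
clique $K$ is a parity class, and $|\alpha_i|=\frac12$ for all $i$.
\end{lemma}

\begin{proof}
We have $|K|>\max\{2,2^{k-2}\}$, so Lemma~\ref{lem:chromatic}~(ii) holds. Then $K$
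lies in a parity class, whose size is $2^{k-1}$. Hence $k=m$ and $K$ is the whole
class.

Consequently, \eqref{eq:split} has a solution $h$ for every nonempty
$J\subseteq[m]$ of even size. Let $i\ne j$. The choice $J=[m]\setminus\{i,j\}$
gives $|\alpha_i|=|\alpha_j|$. The choice $J=\{i,j\}$ then gives $2|\alpha_i|=1$.
\end{proof}

Let $e_i\in\Sigma_m$ be the vector whose only negative coordinate is the $i$-th.

\begin{lemma}\label{lem:bad}
If $m\ge6$ is even, then $\{e_1,\ldots,e_{m-1}\}$ is not $\beta_m$-coherent.
\end{lemma}

\begin{proof}
Suppose that vectors $f_i$ and $g_i$, for $i\in[m-1]$, witness coherence. For
distinct $i,j\in[m-1]$, apply \eqref{eq:split} with $h=f_ig_j$ and $J=\{i,j\}$. The
first equation forces $h(i)=h(j)=1$, that is,
\begin{equation}\label{eq:forced}
g_j(i)=f_i(i)\quad\text{and}\quad f_i(j)=g_j(j).
\end{equation}

For $l\in[m-1]$, put $z_l:=f_l(l)g_l(l)$. If $i,j,l\in[m-1]$ are distinct, then
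\eqref{eq:forced} for the pairs $(i,l)$ and $(l,j)$ gives $f_i(l)g_j(l)=z_l$. Let
$T:=z_1+\cdots+z_{m-1}$. The second equation of \eqref{eq:split} now reads
$T-z_i-z_j+f_i(m)g_j(m)=0$. Hence
\begin{equation}\label{eq:T}
|T-z_i-z_j|=1\quad\text{for all distinct }i,j\in[m-1].
\end{equation}

The integer $T$ is odd, and \eqref{eq:T} is preserved when all the $z_l$ are
negated. So we may assume $T>0$, and then \eqref{eq:T} gives $T\in\{1,3\}$. If
$T=1$, then $(m-2)/2\ge2$ of the $z_l$ are negative, and two negative ones
violate \eqref{eq:T}. If $T=3$, then $(m-4)/2\ge1$ of them are negative, and a
negative one together with a positive one violates \eqref{eq:T}.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

\subsection{General Statements}
We begin with an exact formula for plans whose towers do not overlap.
Sections~\ref{sec:even} and~\ref{sec:odd} then prove the Spectrum Theorem, and
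Section~\ref{sec:hard} proves the Hardness Theorem. All the graphs constructed
below are bricks by Lemma~\ref{lem:brick}.

\begin{theorem}\label{thm:formula}
Let $H$ be a connected graph of minimum degree at least two. If $H$ is bipartite,
then $\pf(B(H))=1$. Otherwise, $\pf(B(H))$ is the least even integer $m$ with
$\chi(H)\le2^{m-1}$.
\end{theorem}

\begin{proof}
For $k=1$ and $\alpha=(1)$, the graph $\Gamma_\alpha$ is a single edge. So
Lemma~\ref{lem:label} settles the bipartite case.

Let $\chi(H)\ge3$, and let $m$ be as stated. By Lemma~\ref{lem:clique}, there is a
homomorphism from $H$ to $\Gamma_{\beta_m}$. Lemma~\ref{lem:label} gives
$\pf(B(H))\le m$.

Put $k:=\pf(B(H))$. By Lemmas~\ref{lem:rational} and~\ref{lem:label}, some
$\alpha\in\mathbb{Q}^k$ without zero entries satisfies
$\chi(H)\le\chi(\Gamma_\alpha)$. We apply Lemma~\ref{lem:chromatic}. If $k$ is
even, then $\chi(H)\le2^{k-1}$, so $m\le k$. If $k$ is odd, then $\chi(H)\ge3$
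implies $\chi(H)\le2^{k-2}$, so $m\le k-1$. In both cases $k\ge m$.
\end{proof}

\subsection{When the value is even or at most five}\label{sec:even}
Theorem~\ref{thm:norine} excludes the values $2$, $3$, and $5$. By
Theorem~\ref{thm:formula}, the value $1$ is attained by $B(H)$ when $H$ is a
circuit of length four. Each even $m\ge4$ is attained when $H$ is the complete
graph on $2^{m-1}$ vertices.

\subsection{When the value is odd and at least seven}\label{sec:odd}
Let $m\ge6$ be even and put $\beta:=\beta_m$. We construct a brick of Pfaffian
number $m+1$.

Let $Q\subseteq\Sigma_m$ be the class of vectors of parity $-1$, and let $H$ be the
complete graph on $Q$. Let $\cG$ be the set of all $\beta$-coherent subsets of $Q$
of size $m-1$. Put
\[
U_0:=\{e_1,\ldots,e_{m-1}\}\subseteq Q,\qquad \cF:=\cG\cup\{U_0\}.
\]
Then $(H,\cF)$ is a plan, and Lemma~\ref{lem:bad} gives
\begin{equation}\label{eq:count}
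|\cF|=|\cG|+1.
\end{equation}

\begin{theorem}\label{thm:odd}
The brick $B(H,\cF)$ has Pfaffian number $m+1$.
\end{theorem}

\begin{proof}
We prove the two inequalities separately.

\begin{claim}\label{claim:upper}
The graph $B(H,\cF)$ is $(m+1)$-Pfaffian.
\end{claim}

\begin{proof}
Split the last entry of $\beta$ into two parts by putting
\[
\alpha:=\Bigl(\underbrace{\tfrac12,\ldots,\tfrac12}_{m-1},\
\tfrac{4-m}{4},\ \tfrac{m-2}{4}\Bigr)\in\mathbb{Q}^{m+1}.
\]
For $x\in\Sigma_m$, let $\hat x\in\Sigma_{m+1}$ be obtained by repeating the last
coordinate. The map $x\mapsto\hat x$ is a group homomorphism, and
$\ip{\alpha}{\hat x}=\ip{\beta}{x}$. Thus, if $h$ $\beta$-joins $u$ and $v$, then
$\hat h$ $\alpha$-joins $\hat u$ and $\hat v$.

Give each $u\in Q$ the label $\hat u$. By Lemma~\ref{lem:clique}, this is a
homomorphism from $H$ to $\Gamma_\alpha$. The labels on each member of $\cG$ are
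$\alpha$-coherent, as witnessed by the vectors $\hat f_u$ and $\hat g_u$.

It remains to treat $U_0$. Let $h:=(1,\ldots,1,-1)\in\Sigma_{m+1}$. Then
\[
\ip{\alpha}{h}=\frac{m-1}{2}+\frac{4-m}{4}-\frac{m-2}{4}=1.
\]
For distinct $i,j\in[m-1]$, multiplying $h$ by $\hat e_i\hat e_j$ negates two terms
equal to $\frac12$, so $\ip{\alpha}{h\hat e_i\hat e_j}=-1$. Hence the choice
$f_u:=h$ and $g_u:=(1,\ldots,1)$ for all $u\in U_0$ shows that the labels on $U_0$
are $\alpha$-coherent. The claim follows from Lemma~\ref{lem:label}.
\end{proof}

\begin{claim}\label{claim:lower}
The graph $B(H,\cF)$ is not $m$-Pfaffian.
\end{claim}

\begin{proof}
Suppose that its Pfaffian number is $k\le m$. By Lemmas~\ref{lem:rational}
and~\ref{lem:label}, there is an $\alpha$-labeling $u\mapsto d_u$ for some
$\alpha\in\mathbb{Q}^k$ without zero entries. As $H$ is complete, the labels are
distinct and form a clique of size $2^{m-1}$ in $\Gamma_\alpha$. By
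Lemma~\ref{lem:rigid}, we have $k=m$, the labels fill a parity class, and
$\alpha=\frac12\eta$ for some $\eta\in\Sigma_m$.

Since $\ip{\alpha}{x}=\ip{\beta}{\eta x}$, replacing each $f_u$ by $\eta f_u$ shows
that every $\alpha$-coherent family is $\beta$-coherent. Also, multiplying all
labels by one fixed vector does not change the products $d_ud_v$. We may therefore
assume that $u\mapsto d_u$ is a permutation of $Q$ that sends every member of $\cF$
to a $\beta$-coherent set of size $m-1$. This permutation induces an injection from
$\cF$ into $\cG$, contrary to \eqref{eq:count}.
\end{proof}

Claims~\ref{claim:upper} and~\ref{claim:lower} prove the theorem.
\end{proof}

Together with Section~\ref{sec:even}, Theorem~\ref{thm:odd} establishes the
Spectrum Theorem.

\subsection{Hardness}\label{sec:hard}
Given a graph $H_0$ on $n\ge1$ vertices, let $H$ be obtained by adding two adjacent
vertices, each adjacent to all of $V(H_0)$. Then $H$ is connected, its minimum
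degree is at least two, and $\chi(H)=\chi(H_0)+2\ge3$. The brick $B(H)$ has $2n+6$
vertices and can be constructed in polynomial time.

\begin{lemma}\label{lem:nphard}
For each fixed $k\ge4$, deciding whether a brick is $k$-Pfaffian is NP-hard.
\end{lemma}

\begin{proof}
Let $m$ be the largest even integer with $m\le k$. By Theorem~\ref{thm:formula},
\[
\pf(B(H))\le k\iff\chi(H)\le2^{m-1}\iff\chi(H_0)\le2^{m-1}-2.
\]
As $2^{m-1}-2\ge6$ is a constant, Theorem~\ref{thm:color} applies.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $C\ge1$ be a constant. If a polynomial time algorithm finds, for every brick
$B$, an integer $r$ with $\pf(B)\le r\le C\pf(B)$, then $\mathrm{P}=\mathrm{NP}$.
\end{lemma}

\begin{proof}
Run the algorithm on $B(H)$ and put $\rho:=\min\{n,2^r\}$. Let $m:=\pf(B(H))$. By
Theorem~\ref{thm:formula}, we have $2^{m-3}<\chi(H)\le2^{m-1}$. Since
$\chi(H_0)\le\chi(H)\le3\chi(H_0)$, it follows that
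\[
\chi(H_0)\le\rho\le n^{1-1/C}\,2^{r/C}\le n^{1-1/C}\,2^m
<24\,n^{1-1/C}\chi(H_0).
\]
For all sufficiently large $n$, the number $\rho$ thus approximates $\chi(H_0)$
within a factor of $n^{1-1/(2C)}$. The finitely many smaller graphs can be colored
by exhaustive search. The lemma follows from Theorem~\ref{thm:zuc}.
\end{proof}

Lemmas~\ref{lem:nphard} and~\ref{lem:approx} establish the Hardness Theorem.

\begin{remark}
By Lemma~\ref{lem:matchings}, the brick $B(H)$ has only $2|E(H)|+1$ perfect
matchings. The Hardness Theorem therefore remains true when a list of all perfect
matchings is part of the input, although proposed orientations can then be checked
by linear algebra. Since bricks are not bipartite, our results do not settle the
corresponding questions for bipartite graphs.
\end{remark}

\end{document}
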